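# Three variables suffice, by Fourier–Motzkin elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that monadic first-order logic over $(\mathbb R,<,+1)$ has the three-variable property. We treat monotone formulas as inequalities and handle each quantifier by pairing lower bounds with upper bounds. The proof uses no games, no auxiliary logic and no cited results, and it increases quantifier rank by at most one. With one further identity it also proves Fortin's generalisation to interval-preserving relations.

## 1. Introduction

A *signal* is an expansion of $(\mathbb R,<,+1)$ by arbitrary sets $P_1,P_2,\ldots\subseteq\mathbb R$. As in [1], formulas are built from the atoms
$$P_i(u),\qquad u<v,\qquad u=v,\qquad v=u+1$$
using Boolean connectives and $\exists$. Nested terms such as $u+1+1$ can be expressed with extra quantifiers. Two formulas are *equivalent*, written $\equiv$, if they agree in every signal under every assignment.

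**Theorem 1** (Antonopoulos, Hunter, Raza and Worrell [1]). *Every formula whose free variables are among $x,y,z$ is equivalent to a formula in which no other variable occurs, free or bound.*

### Previous work

For linear orders with unary predicates alone, the three-variable property is due to Poizat [5] and to Immerman and Kozen [4]. I know of two proofs of Theorem 1.

* **The original proof** [1] uses Ehrenfeucht–Fraïssé games. It treats games of bounded diameter by ordering pebbles by their fractional parts. It then combines local and global strategies through a composition lemma with shrinking margins. It simulates $n$ rounds of the unrestricted game by $4n+2$ rounds of the three-pebble game.

* **Fortin's proof** [3], which builds on work with Bollig and Gastin [2], is the simplest earlier proof that I know. It applies to all linear orders with *interval-preserving* binary relations, and translates first-order logic into a fragment of star-free propositional dynamic logic. It first shows that interval-preserving relations are closed under converse, intersection and composition. They are not closed under complement, so it introduces four restricted complement operations, proves that each stays in the class, and decomposes complements using them. Existential quantifiers are handled by intersecting intervals pairwise.

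There is also a related result in model theory. Simon [6, Proposition 4.1] showed that a coloured linear order with monotone relations eliminates quantifiers once all definable unary sets and all definable monotone binary relations are named. That statement puts no bound on the number of variables needed to define the named relations, so it does not give Theorem 1.

### What is new

The contribution is the proof in Section 2. Its induction uses unary formulas and monotone binary formulas. This class is trivially closed under negation, and a single identity handles the existential quantifier. Nothing corresponding to the local games and composition lemmas of [1] is needed. Neither are the dynamic logic, closure lemmas and complement operations of [3].

The choice of unary and monotone relations, and the use of nested initial and final segments, come from Simon's back-and-forth argument. Reducing one quantifier to pairwise conditions is the classical Fourier–Motzkin step, and a version of it is used in [2, 3]. The observation here is that this step, applied to monotone formulas, preserves monotonicity and the bound on variables at the same time. To my knowledge this proof of the three-variable property has not appeared before.

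Section 3 gives two by-products:

1. Quantifier rank $n$ becomes at most $n+1$, compared with the bound $4n+2$ in [1].
2. Fortin's more general theorem follows in a few more lines.

## 2. Proof of Theorem 1

A formula is *increasing* in a variable $u$ if, in every signal, its truth is preserved when the value of $u$ is increased and all other values are kept fixed. It is *decreasing* in $u$ if its truth is likewise preserved when the value of $u$ is decreased. It is *monotone* in $u$ if it is increasing or decreasing in $u$. For example, $u<v$ is decreasing in $u$ and increasing in $v$.

A formula is *narrow* if each of its subformulas of the form $\exists w\,\chi$ has at most two free variables. A narrow formula is **basic** if

* it has at most one free variable, or
* it has exactly two free variables and is monotone in each.

Negation exchanges increasing and decreasing, so **the negation of a basic formula is basic**.

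**Lemma 2.** *If $\beta_1,\ldots,\beta_m$ are basic, then $\exists y\,(\beta_1\wedge\cdots\wedge\beta_m)$ is equivalent to a conjunction of basic formulas with no new free variables.*

*Proof.* Move the conjuncts in which $y$ is not free outside the quantifier. Let $\theta$ be the conjunction of those whose only free variable is $y$. Each remaining conjunct has exactly one other free variable and is monotone in $y$. Divide these into a set $L$ of formulas increasing in $y$ (lower bounds) and a set $U$ of formulas decreasing in $y$ (upper bounds). To avoid empty cases, add $y=y$ to each of $\theta$, $L$ and $U$. We claim that
$$
\exists y\,\Big(\theta\wedge\bigwedge_{\lambda\in L}\lambda\wedge\bigwedge_{\rho\in U}\rho\Big)
\;\equiv\;
\bigwedge_{\lambda\in L,\ \rho\in U}\exists y\,(\theta\wedge\lambda\wedge\rho).
\tag{$*$}
$$

The left side clearly implies the right. For the converse, fix a signal and values for all variables other than $y$. Each formula in $L$ then defines an upward-closed set of values of $y$. The upward-closed subsets of a linear order are nested, so some $\lambda\in L$ defines a set contained in all the others. Likewise some $\rho\in U$ defines the smallest of the downward-closed sets given by $U$. A witness for this pair $(\lambda,\rho)$ is a witness for the left side. This proves $(*)$.

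It remains to check that each $\gamma=\exists y\,(\theta\wedge\lambda\wedge\rho)$ is basic. The formulas $\lambda$ and $\rho$ contribute at most one free variable each to $\gamma$, and $\theta$ contributes none. So $\gamma$ has at most two free variables, and it is narrow because $\theta,\lambda,\rho$ are. If it has at most one free variable, we are done. If it has two, then one of them, $u$, is free only in $\lambda$, and the other, $v$, is free only in $\rho$. Moving $u$ in the direction that preserves $\lambda$ preserves every witness $y$, so $\gamma$ is monotone in $u$. The same argument applies to $v$ and $\rho$. ∎

**Proposition 3.** *Every formula, with any number of free variables, is equivalent to a Boolean combination of basic formulas with no new free variables.*

*Proof.* We use induction on the formula. Atoms with only one variable are basic, and so is $u<v$. For distinct variables $u,v$ and a fresh variable $w$,
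$$
\begin{aligned}
u=v\;&\equiv\;\neg(u<v)\wedge\neg(v<u),\\
v=u+1\;&\equiv\;\neg\exists w\,(w=u+1\wedge w<v)\;\wedge\;\neg\exists w\,(w=u+1\wedge v<w).
\end{aligned}
$$
The two quantified formulas are narrow and say $u+1<v$ and $v<u+1$, so they are basic.

Boolean connectives are immediate. For $\exists y\,\varphi$, apply the induction hypothesis to $\varphi$ and put the result in disjunctive normal form. Since negations of basic formulas are basic, this is a disjunction of conjunctions of basic formulas. Distribute $\exists y$ over the disjunction and apply Lemma 2. ∎

*Proof of Theorem 1.* By Proposition 3, the given formula is equivalent to a narrow formula with free variables among $x,y,z$. Give its bound variables distinct fresh names, and then rename them from the outside in. When we reach a subformula $\exists w\,\chi$, it has at most two free variables, and they are already among $x,y,z$. Rename $w$ to one of $x,y,z$ that is not free in this subformula. No variable is captured, and at the end only $x,y,z$ occur. ∎

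## 3. By-products

### Quantifier rank

**Corollary 4.** *In Theorem 1, a formula of quantifier rank $n$ can be effectively translated into a three-variable formula of quantifier rank at most $n+1$.*

*Proof.* Atoms are translated into formulas of rank at most $1$. Boolean operations and renaming do not increase rank, and $(*)$ replaces one quantifier by several at the same depth. The translation is effective because the proof supplies the directions of monotonicity of every binary basic formula it constructs. ∎

No elementary bound on the size of the output is claimed, since the translation takes a disjunctive normal form at each quantifier.

### Interval-preserving relations

Let $R$ be a binary relation on a linear order. Following [3], call $R$ *interval-preserving* if, for every convex set $I$,

* the image $R(I)$ is convex within the range of $R$, and
* the preimage $R^{-1}(I)$ is convex within the domain of $R$.

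**Theorem 5** (Fortin [3], with a rank bound added). *Over the class of all linear orders with unary predicates and any family of interval-preserving binary relations, every formula of quantifier rank $n$ with at most three free variables is equivalent to a three-variable formula of rank at most $n+2$.*

*Proof.* Read "structure in this class" for "signal" in Section 2. Apart from the atom $v=u+1$, that section used only the fact that $<$ is a linear order. It therefore suffices to express each atom $R(u,v)$, with $u,v$ distinct, as a conjunction of basic formulas of rank at most $2$. We claim that
$$
R(u,v)\;\equiv\;\exists t\,R(u,t)\;\wedge\;\exists s\,R(s,v)\;\wedge
\bigwedge_{\sim,\,\sim'\,\in\,\{\le,\ge\}}
\exists s\,\big(s\sim u\wedge\exists t\,(t\sim' v\wedge R(s,t))\big).
$$
All six conjuncts are narrow. The first two have one free variable. The other four say that $R$ meets each of the four closed quadrants with corner $(u,v)$, and each is monotone in $u$ and in $v$. So all six are basic.

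The left side implies the right: take $s=u$ and $t=v$. Conversely, suppose the right side holds at $(a,b)$, and let $I$ be either $\{s:s\le a\}$ or $\{s:s\ge a\}$. Then $R(I)$ contains a point $\le b$ and a point $\ge b$. Since $b$ is in the range of $R$, convexity gives $b\in R(I)$. This holds for both choices of $I$, so $R^{-1}(\{b\})$ contains a point $\le a$ and a point $\ge a$. Since $a$ is in the domain of $R$, convexity gives $R(a,b)$. ∎

Images and preimages of intervals under a linear function $f(x)=cx+d$ are intervals. Theorem 5 therefore includes the other positive result of [1], the three-variable property of $(\mathbb R,<,f)$ for every linear $f$.
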